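# Homotopy representability without presentability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanc and Chorny proved that an enriched presheaf on a combinatorial model category is representable up to homotopy if it takes homotopy colimits to homotopy limits. We prove this for every cofibrantly generated model category, enriched over an arbitrary monoidal model category. We also prove it whenever the underlying ∞-category is generated from a set of objects by a bounded transfinite iteration of colimits. These results do not reduce to the presentable case: we construct, in ZFC, cofibrantly generated model categories that are not Quillen equivalent to any combinatorial one.

## 1. Introduction

### Previous results

Let $\mathcal V$ be a combinatorial monoidal model category whose trivial fibrations are effective epimorphisms, and let $\mathcal M$ be a $\mathcal V$-model category. Blanc and Chorny show that a $\mathcal V$-presheaf on $\mathcal M$ taking weighted homotopy colimits to homotopy limits is representable up to homotopy in two cases:

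- $\mathcal M$ is combinatorial [BC, Theorem 4.3].
- The presheaf is small, and the generating cofibrations of $\mathcal V$ have cofibrant domains [BC, Theorem 3.1].

The analogue of the first result for presentable ∞-categories is due to Lurie [HTT, 5.5.2.2]. Heine [Hei] proves an enriched adjoint functor theorem in the presentable setting. Theorems that assume a solution set condition appear in [NRS1] and [BLV].

The strongest ∞-categorical results I know of that put no size condition on the functor are due to Nguyen, Raptis and Schrade. They cover locally small cocomplete ∞-categories of two kinds:

- those with a small colimit-dense subcategory [NRS1, Theorem 4.1.3];
- localizations of those that are compactly generated in their sense [NRS2, Corollary 4.2.16].

For ordinary categories, Börger and Tholen [BT] treat colimit closures attained in a bounded number of steps.

One might hope to reduce cofibrantly generated model categories to combinatorial ones. Raptis [Ra] claimed that, under Vopěnka's principle, this is always possible up to Quillen equivalence. Raptis and Rosický [RR] corrected the claim, and proved it under a smallness condition stronger than the standard one.

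### Definitions

We follow [Ho] for model categories and [HTT] for ∞-categories. From now on, $\mathcal V$ is **any** closed symmetric monoidal model category, with unit $1$ and internal hom $[-,-]$. Cofibrant and fibrant replacement are denoted $Q$ and $R$. For a model category $\mathcal M$, we write $\mathcal M_c$ for its cofibrant objects and $\mathcal M_\infty$ for its underlying ∞-category. The ∞-category of small spaces is $\mathcal S$.

Let $\mathcal M$ be a $\mathcal V$-model category. A $\mathcal V$-functor $F\colon\mathcal M_c^{op}\to\mathcal V$ has action maps
$$a\colon \hom(X,Y)\otimes F(Y)\to F(X).$$
For cofibrant $K\in\mathcal V$, the unit $K\to\hom(X,K\otimes X)$ then gives a map
$$e\colon K\otimes F(K\otimes X)\to F(X).$$
We call $F$ **homotopy continuous** if:

- **(H1)** $F$ preserves weak equivalences.
- **(H2)** $F$ takes small coproducts to homotopy products, and pushouts along cofibrations to homotopy pullbacks.
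- **(H3)** For cofibrant $K$ and $X$, the map $F(K\otimes X)\to\mathbf R[K,F(X)]$ induced by $e$ is invertible in $\mathrm{Ho}\,\mathcal V$.

Each condition is an instance of taking weighted homotopy colimits to homotopy limits.

Put $H(X)=\mathrm{Ho}\,\mathcal V(1,F(X))$. An element $y\in H(Y)$ gives maps in $\mathrm{Ho}\,\mathcal V$
$$\tau_y(X)\colon\ \hom(X,Y)\xrightarrow{\ \mathrm{id}\otimes y\ }\hom(X,Y)\otimes^{\mathbf L}F(Y)\to\hom(X,Y)\otimes F(Y)\xrightarrow{a}F(X).$$
We call $F$ **homotopy representable** if there are a fibrant and cofibrant $Y$ and an element $y\in H(Y)$ such that $\tau_y(X)$ is invertible for every cofibrant $X$.

Two $\mathcal V$-functors are **weakly equivalent** if they are joined by a zigzag of $\mathcal V$-natural objectwise weak equivalences. A $\mathcal V$-functor on $\mathcal M^{op}$ is **small** if it is a left Kan extension from a small full subcategory.

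Finally, let $\mathcal G$ be a set of objects in a cocomplete ∞-category $\mathcal C$. Put $\mathcal G_0=\mathcal G$. For $\alpha>0$, let $\mathcal G_\alpha$ consist of the colimits of small diagrams with values in $\bigcup_{\beta<\alpha}\mathcal G_\beta$. We call $\mathcal C$ **boundedly generated** if $\mathcal C=\mathcal G_\theta$ for some set $\mathcal G$ and some ordinal $\theta$.

### New results

**Theorem A.** *Let $F\colon\mathcal M_c^{op}\to\mathcal V$ be a $\mathcal V$-functor. Assume one of the following:*

- *(a) $\mathcal M$ is cofibrantly generated.*
- *(b) $\mathcal M_\infty$ is boundedly generated.*
- *(c) $\mathcal V$ is combinatorial and $F$ is the restriction of a small $\mathcal V$-functor.*

*Then $F$ is homotopy representable if and only if it is homotopy continuous. If this holds and $F$ is weakly equivalent to a functor with fibrant values, then $F$ is weakly equivalent to $\hom(-,Y)$ for some fibrant and cofibrant $Y$.*

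Part (a) removes from [BC, Theorem 4.3] both the local presentability of $\mathcal M$ and the hypotheses on $\mathcal V$. Part (c) removes the two extra hypotheses on $\mathcal V$ from [BC, Theorem 3.1].

The fibrancy condition in the last sentence is necessary, since $\hom(-,Y)$ has fibrant values. In [BC] it is supplied by a model structure on small functors. It is automatic if $\mathcal V$ has a $\mathcal V$-enriched fibrant replacement, as happens for simplicial sets and whenever all objects are fibrant.

The core of Theorem A is the following statement.

**Theorem B.** *Let $\mathcal C$ be either*

- *(a) the underlying ∞-category of a cofibrantly generated model category, or*
- *(b) a locally small, cocomplete, boundedly generated ∞-category.*

*Then every functor $\mathcal C^{op}\to\mathcal S$ preserving small limits is representable. Consequently, every functor from $\mathcal C$ to a locally small ∞-category that preserves small colimits has a right adjoint.*

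The second assertion follows by applying the first to $\mathrm{Map}(L(-),D)$, where $L$ is the given functor.

Presentable ∞-categories, and those in [NRS1, Theorem 4.1.3], have the form $\mathcal G_1$. Compactly generated ones have the form $\mathcal G_\omega$, by Brown's construction of objects as sequential colimits of cell attachments. The same then holds for their localizations. Part (1) of the next theorem therefore shows that both parts of Theorem B go beyond all these criteria.

**Theorem C.**

1. *For every infinite cardinal $\theta$ there is a cofibrantly generated simplicial model category $\mathcal K$ such that $\mathcal K_\infty$ is boundedly generated, but $\mathcal K_\infty\ne\mathcal G_\alpha$ for every set $\mathcal G$ and every $\alpha<\theta$. No zigzag of Quillen equivalences joins $\mathcal K$ to a combinatorial model category.*
2. *If there is a proper class of measurable cardinals, there is a stable cofibrantly generated model category whose underlying ∞-category is not presentable.*
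3. *Theorem A(a) is false with "locally finitely presentable" in place of "cofibrantly generated".*
4. *There is a model category in which every object is an $I$-cell complex for one finite set $I$ of cofibrations, but whose underlying ∞-category does not satisfy the conclusion of Theorem B.*

Only part (2) uses large cardinals. Part (1) shows that the conclusion claimed in [Ra] fails for the standard definition of cofibrant generation, whether or not Vopěnka's principle holds. Part (4) shows that neither the smallness condition in that definition nor the bound in Theorem B(b) can be dropped.

## 2. Preliminaries

Call a colimit cocone in $\mathcal M_c$ **admissible** if it is one of the following:

- a coproduct, possibly empty;
- a pushout along a cofibration;
- a wide pushout of a set of cofibrations with common domain;
- the colimit of a continuous transfinite sequence of cofibrations.

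The functor $\gamma\colon\mathcal M_c\to\mathcal M_\infty$ is the localization at the weak equivalences. Its mapping spaces are computed, naturally in $X$, by
$$\mathrm{Map}(\gamma X,Z)\simeq\mathcal M(X,Z_\bullet),$$
where $Z_\bullet$ is a simplicial resolution of $Z$ [DK]. The right side takes colimits to limits and cofibrations to Kan fibrations. This gives the standard facts that $\mathcal M_\infty$ is locally small and that **$\gamma$ takes admissible cocones to colimit cocones**.

Every span in $\mathcal M_\infty$ is equivalent to the image of a span of cofibrations in $\mathcal M_c$. Coproducts and pushouts suffice for the existence and preservation of all small colimits [HTT, 4.4.2.6–7]. In particular, $\mathcal M_\infty$ is cocomplete. The dual statements hold for limits.

We use the following form of Freyd's theorem.

**Proposition 2.1** (dual of [NRS1, Proposition 2.3.2]). *A locally small cocomplete ∞-category has a terminal object if it has a weakly terminal set, that is, a set of objects such that every object maps to one of them.*

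A functor $P\colon\mathcal C^{op}\to\mathcal S$ classifies a right fibration $\mathcal E\to\mathcal C$, whose objects are pairs $(X,x)$ with $x\in P(X)$. There are fibre sequences
$$\mathrm{Map}_{\mathcal E}((X,x),(Z,z))\to\mathrm{Map}_{\mathcal C}(X,Z)\xrightarrow{f\mapsto f^*z}P(X),\tag{1}$$
with the fibre taken over $x$. The functor $P$ is representable exactly when $\mathcal E$ has a terminal object [HTT, 4.4.4.5].

**Lemma 2.2.** *Let $\bar d\colon J^\triangleright\to\mathcal C$ be a colimit cocone that $P$ takes to a limit cone.*

- *(i) Every lift of $\bar d|_J$ to $\mathcal E$ extends to a lift of $\bar d$.*
- *(ii) Every lift of the cone point extends to a lift of $\bar d$.*
- *(iii) Every lift of $\bar d$ is a colimit cocone.*

*Proof.* The Kan complex of lifts of a diagram $d$ computes $\lim Pd^{op}$ [HTT, 3.3.3.2]. Restriction from lifts of $\bar d$ to lifts of $\bar d|_J$ is a Kan fibration, and by hypothesis it is an equivalence. This proves (i).

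Part (ii) holds because the inclusion of the cone point is right anodyne.

For (iii), the last two terms of (1) take $\bar d$ to limit cones, and limits commute with fibres. ∎

**Corollary 2.3.** *Suppose that $\mathcal C$ is locally small and cocomplete and that $P$ preserves small limits. Then $\mathcal E$ is locally small and cocomplete. If $\mathcal E$ has a weakly terminal set, then $P$ is representable.*

*Proof.* Combine (1), Lemma 2.2 and Proposition 2.1. ∎

## 3. Proof of Theorem B(a)

We use only the following hypothesis. There are a set $I$ of cofibrations and a limit ordinal $\lambda$ such that:

- **(G1)** Every object of $\mathcal M$ is weakly equivalent to an $I$-cell complex.
- **(G2)** Every map from the domain of a member of $I$ to the colimit of a $\lambda$-sequence of relative $I$-cell complexes factors through some stage.

A cofibrantly generated model category satisfies (G2) by definition and (G1) by the small object argument [Ho, 2.1.14].

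The proof is a transfinite version of Brown's construction, an idea that goes back to Heller [Hel]. The difficulty is that the domains of $I$ need not be cofibrant, and we do not know that any generators are small in $\mathcal M_\infty$. We therefore work with strict maps in $\mathcal M$ and homotopy coherent elements of the presheaf. The presheaf is never evaluated on a domain of $I$.

Let $P\colon\mathcal M_\infty^{op}\to\mathcal S$ preserve small limits, and let $\mathcal E\to\mathcal M_\infty$ be its right fibration. Pull it back to the nerve of the ordinary category $\mathcal M_c$:
$$\mathcal E'=\mathcal E\times_{\mathcal M_\infty}N\mathcal M_c\longrightarrow N\mathcal M_c.$$
This right fibration is classified by $P\gamma^{op}$, so Lemma 2.2 applies to every admissible cocone.

We write $\mathbf X$ for an object of $\mathcal E'$ lying over $X$. A morphism of $\mathcal E'$ is a **cell attachment** if its image in $\mathcal M$ is a pushout of a member of $I$.

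**Step 1: construction of an object $\mathbf Y$.** Fix $\mathbf X$. Up to isomorphism under $\mathbf X$ in the homotopy category $h\mathcal E'$, there is only a set of cell attachments $\mathbf X\to\mathbf Z$. Indeed, there is a set of attaching maps, each space $P(Z)$ is small, and $\mathcal E'$ is locally small by (1).

We construct a diagram $(\mathbf Y_\alpha)_{\alpha\le\lambda}$ in $\mathcal E'$. Let $\mathbf Y_0$ be an object over the initial object.

Given the diagram up to $\alpha$, choose representatives of all cell attachments out of $\mathbf Y_\alpha$. Let $\mathbf Y_{\alpha+1}$ be their wide pushout, which exists by Lemma 2.2. The diagram extends to $\alpha+1$ because the inclusion
$$N[0,\alpha]\cup_{\{\alpha\}}\Delta^1\subset N[0,\alpha+1]$$
is inner anodyne. The map $Y_\alpha\to Y_{\alpha+1}$ is a pushout of a coproduct of members of $I$, so it is a relative $I$-cell complex [Ho, 2.1.13].

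At a limit ordinal, take the colimit in $\mathcal M_c$ and lift it by Lemma 2.2(i).

Put $\mathbf Y=\mathbf Y_\lambda$. By construction, for each $\alpha<\lambda$ the map $\mathbf Y_\alpha\to\mathbf Y$ factors in $h\mathcal E'$ through every cell attachment out of $\mathbf Y_\alpha$.

**Step 2: every cell attachment $u\colon\mathbf Y\to\mathbf W$ has a retraction in $h\mathcal E'$.** Write $W=Y\sqcup_AB$ with $A\to B$ in $I$. By (G2), the attaching map factors through some $Y_\alpha$ with $\alpha<\lambda$. Setting $Z=Y_\alpha\sqcup_AB$, we obtain an admissible pushout square
$$\begin{array}{ccc}Y_\alpha&\longrightarrow&Z\\ \downarrow&&\downarrow\\ Y&\longrightarrow&W.\end{array}$$

Lift the triangle $Y_\alpha\to Y\to W$ by composing $\mathbf Y_\alpha\to\mathbf Y$ with $u$. Next lift $Z\to W$ to an edge $\mathbf Z\to\mathbf W$, and fill the resulting $\Lambda^2_2$-horn. This lifts the whole square. By Lemma 2.2(iii), the lifted square is a pushout in $\mathcal E'$.

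Its top edge $\mathbf Y_\alpha\to\mathbf Z$ is a cell attachment, so $\mathbf Y_\alpha\to\mathbf Y$ factors through it. The resulting map $\mathbf Z\to\mathbf Y$ and the identity of $\mathbf Y$ induce the required retraction.

**Step 3: for every cell attachment $\mathbf X\to\mathbf X'$, the map**
$$\mathrm{Map}(\mathbf X',\mathbf Y)\to\mathrm{Map}(\mathbf X,\mathbf Y)$$
**is surjective on $\pi_0$.** Given $\mathbf X\to\mathbf Y$, push out the cell attachment along it, using Lemma 2.2. The result is a cell attachment $\mathbf Y\to\mathbf W$. Compose $\mathbf X'\to\mathbf W$ with the retraction from Step 2.

**Step 4: every $\mathbf X$ lying over an $I$-cell complex maps to $\mathbf Y$.** Choose a continuous sequence $(X_\beta)_{\beta\le\delta}$ from the initial object to $X$ that attaches one cell at a time. By Lemma 2.2(ii), it lifts to a sequence with $\mathbf X_\delta=\mathbf X$. By Lemma 2.2(iii), $\mathbf X_0$ is initial and the lifted sequence is continuous.

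Represent the tower of spaces $\mathrm{Map}(\mathbf X_\beta,\mathbf Y)$ by a Reedy fibrant tower of Kan complexes $T_\beta$. It has three properties:

- $T_0$ is contractible.
- Each $T_{\beta+1}\to T_\beta$ is a Kan fibration that is surjective on $\pi_0$, by Step 3. It is therefore surjective on vertices.
- At a limit ordinal $\beta$, the map $T_\beta\to\lim_{\beta'<\beta}T_{\beta'}$ is a trivial fibration.

Transfinite induction now gives a compatible family of vertices. In particular, $T_\delta$ is nonempty.

By (G1), every object of $\mathcal E$ is equivalent to the image of an object as in Step 4. So the image of $\mathbf Y$ is weakly terminal in $\mathcal E$. Corollary 2.3 shows that $P$ is representable. ∎

Thus Theorem B(a), and hence Theorem A(a), holds under (G1) and (G2) alone. Generating trivial cofibrations are not needed.

## 4. Proof of Theorem B(b)

This is an ∞-categorical counterpart of [BT]. Let $\mathcal C=\mathcal G_\theta$, let $P\colon\mathcal C^{op}\to\mathcal S$ preserve small limits, and let $\mathcal E$ be its right fibration.

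Let $\mathcal H$ be a set of representatives of the objects of $\mathcal E$ lying over $\mathcal G$. By Lemma 2.2(ii) and (iii) and induction, every object over $\mathcal G_\alpha$ lies in $\mathcal H_\alpha$, up to equivalence. Hence $\mathcal E=\mathcal H_\theta$.

Call a class $\mathcal A$ of objects of $\mathcal E$ **negligible** if every $Y\in\mathcal E$ admits a map $Y\to Y'$ with the following property: for each $X\in\mathcal A$, the map
$$\mathrm{Map}(X,Y)\to\mathrm{Map}(X,Y')$$
factors up to homotopy through a point. In particular its target is nonempty. We do not require these factorizations to be natural in $X$.

*A single object $X$ is negligible.* Take for $Y'$ the pushout of
$$Y\leftarrow\mathrm{Map}(X,Y)\otimes X\to X,$$
where the maps are evaluation and projection.

*A set-indexed union of negligible classes is negligible.* Take the wide pushout of the corresponding maps out of $Y$.

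*If $\mathcal A$ is negligible, so is the class of colimits of small diagrams in $\mathcal A$.* Apply the definition repeatedly to obtain
$$Y=Y_0\to Y_1\to Y_2\to\cdots.$$
Put $Y'=\mathrm{colim}_nY_n$, and consider the presheaf $T=\mathrm{colim}_n\mathrm{Map}(-,Y_n)$. For $X\in\mathcal A$, the space $T(X)$ is a sequential colimit of maps that factor through a point. It is therefore contractible.

There are natural maps $\mathrm{Map}(-,Y)\to T\to\mathrm{Map}(-,Y')$. If $X=\mathrm{colim}_jX_j$ with all $X_j\in\mathcal A$, they give a factorization
$$\mathrm{Map}(X,Y)\simeq\lim_j\mathrm{Map}(X_j,Y)\to\lim_jT(X_j)\to\lim_j\mathrm{Map}(X_j,Y')\simeq\mathrm{Map}(X,Y').$$
The middle term is contractible, which proves the claim.

By transfinite induction, every $\mathcal H_\alpha$ is negligible. Hence $\mathcal E$ itself is negligible. For any $Y$, the corresponding $Y'$ is then weakly terminal. Apply Corollary 2.3. ∎

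## 5. Proof of Theorem A

### Necessity

For fibrant $Y$, the functor $\hom(-,Y)$ is homotopy continuous, by adjunction and the pushout-product axiom.

Suppose that $\tau_y$ is invertible. Represent $y$ by a map $Q1\to RQF(Y)$, and abbreviate $h=\hom(-,Y)$. Then $\tau_y$ is represented by the zigzag of ordinary natural transformations
$$h\xleftarrow{\sim}Qh\otimes Q1\to Qh\otimes RQF(Y)\xleftarrow{\sim}Qh\otimes QF(Y)\to F.$$
It therefore defines an equivalence in $\mathrm{Fun}(\mathcal M_c^{op},\mathcal V_\infty)$. This gives (H1) and (H2) for $F$. Associativity of the action shows that $\tau_y$ intertwines the maps $e$ for $h$ and for $F$, which gives (H3).

### Sufficiency: representing $H$

Suppose that $F$ is homotopy continuous. By (H1), (H2) and §2, it induces a limit-preserving functor $\mathcal M_\infty^{op}\to\mathcal V_\infty$. Hence
$$P=\mathrm{Map}_{\mathcal V_\infty}(1,F(-))$$
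preserves small limits, and $\pi_0P=H$. In cases (a) and (b), $P$ is representable by Theorem B.

In case (c) we exhibit a weakly terminal set. There is a small full subcategory $\iota\colon\mathcal D\to\mathcal M$ such that, for all $X\in\mathcal M$,
$$F(X)=\Psi(\hom(X,\iota-)),\qquad\text{where }\ \Psi(W)=\int^{D\in\mathcal D}W(D)\otimes F(D).$$
The ordinary category $[\mathcal D,\mathcal V]$ of $\mathcal V$-functors is locally presentable, because it is monadic over $\mathcal V^{\mathrm{ob}\,\mathcal D}$ for a cocontinuous monad. The functor $\Psi\colon[\mathcal D,\mathcal V]\to\mathcal V$ is cocontinuous.

A combinatorial model category has an accessible fibrant replacement functor [Du]. We may therefore choose $R$ and a regular cardinal $\kappa$ such that:

- $R$ preserves $\kappa$-filtered colimits;
- $Q1$ is $\kappa$-presentable;
- $[\mathcal D,\mathcal V]$ is locally $\kappa$-presentable.

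For $\kappa$-presentable $W\in[\mathcal D,\mathcal V]$, let $Z_W=\{W,\iota\}$ be the weighted limit in $\mathcal M$.

Let $X$ be cofibrant, and represent $x\in H(X)$ by a map $Q1\to RF(X)$. By the choice of $\kappa$, this map factors through $R\Psi(W)$ for some $w\colon W\to\hom(X,\iota-)$ with $W$ $\kappa$-presentable. By the universal property of $Z_W$, the map $w$ factors as
$$W\to\hom(Z_W,\iota-)\xrightarrow{g^*}\hom(X,\iota-)$$
for some $g\colon X\to Z_W$. So $x$ lies in the image of $\mathrm{Ho}\,\mathcal V(1,F(g))$.

Since $X$ is cofibrant, $g$ lifts through the trivial fibration $QZ_W\to Z_W$. Thus $x$ is pulled back from an element of $H(QZ_W)$. The pairs $(QZ_W,z)$ with $z\in H(QZ_W)$ therefore form a weakly terminal set, and $P$ is representable by Corollary 2.3.

In all three cases we obtain a fibrant and cofibrant $Y$ and an element $y\in H(Y)$ such that
$$\mathrm{Ho}\,\mathcal M(X,Y)\to H(X),\qquad f\mapsto f^*y,\tag{2}$$
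is bijective for every cofibrant $X$.

### Sufficiency: the enrichment

We use tensors to pass from ordinary to enriched representability, as in the classical argument of [Ke, §4.8]. For cofibrant $K$ and $X$, adjunction, (2) and (H3) give bijections
$$\mathrm{Ho}\,\mathcal V(K,\hom(X,Y))\cong\mathrm{Ho}\,\mathcal M(K\otimes X,Y)\cong H(K\otimes X)\cong\mathrm{Ho}\,\mathcal V(K,F(X)).$$

A class on the left is represented by a map $g\colon K\to\hom(X,Y)$, with adjoint $f\colon K\otimes X\to Y$. Its image on the right is the composite
$$K\xrightarrow{\mathrm{id}\otimes y}K\otimes^{\mathbf L}F(Y)\to K\otimes F(Y)\xrightarrow{e\circ(K\otimes F(f))}F(X).$$
By $\mathcal V$-functoriality, $e\circ(K\otimes F(f))=a\circ(g\otimes F(Y))$. So this composite is $\tau_y(X)\circ g$.

Thus composition with $\tau_y(X)$ is bijective for every $K$. By the Yoneda lemma in $\mathrm{Ho}\,\mathcal V$, the map $\tau_y(X)$ is invertible.

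### The strict zigzag

The construction of $\tau$ is natural in $F$, so homotopy representability is invariant under weak equivalence. We may therefore assume that $F$ has fibrant values.

The map $q\colon Q1\to1$ induces a $\mathcal V$-natural transformation
$$j\colon F\to F'=[Q1,F(-)].$$
It is a weak equivalence by the unit axiom [Ho, 4.2.7].

Represent $y$ by a map $Q1\to F(Y)$, and let $y'\colon1\to F'(Y)$ be its adjoint. The maps $q\otimes\mathrm{id}$ and $\mathrm{id}\otimes q$ from $Q1\otimes Q1$ to $Q1$ agree after composition with $q$. They therefore agree in $\mathrm{Ho}\,\mathcal V$, and it follows that $y'$ represents $j_*y$.

By the enriched Yoneda lemma, $y'$ gives a $\mathcal V$-natural transformation $\hom(-,Y)\to F'$. Its components represent $\tau_{j_*y}=j\circ\tau_y$, so they are weak equivalences. The required zigzag is
$$\hom(-,Y)\xrightarrow{\sim}[Q1,F(-)]\xleftarrow{\sim}F.\qquad∎$$

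## 6. Proof of Theorem C(1)

Smallness of an object involves only well-ordered chains. The example uses the fact that a chain of uncountable cofinality cannot create certain properties attached to singular cardinals of cofinality $\omega$.

A *graph* is a set with a symmetric relation, and loops are allowed. Let $K_\nu$ be the complete loopless graph on $\nu$ vertices. Let $\Lambda$ be the proper class of uncountable strong limit cardinals of cofinality $\omega$.

For $\mu\in\Lambda$, call a graph $X$ **$\mu$-large** if there is a homomorphism $K_\nu\to X$ for every $\nu<\mu$. This property passes from the source of a homomorphism to its target. A graph with a loop is $\mu$-large for all $\mu$. A loopless $\mu$-large graph has at least $\mu$ vertices.

**Lemma 6.1.** *Let $\lambda$ be an uncountable regular cardinal. If $X=\mathrm{colim}_{i<\lambda}X_i$ is $\mu$-large, then so is some $X_i$.*

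*Proof.* Since $\mathrm{cf}\,\mu=\omega<\lambda$, it suffices to show, for each $\nu<\mu$, that $K_\nu$ maps to some $X_i$. Note that $\lambda\ne\mu$.

If $\lambda>\mu$, then any map $K_\nu\to X$ factors through a stage.

If $\lambda<\mu$, put $\rho=\max(\nu,\lambda)$. Then $(2^\rho)^+<\mu$, so there is a map $K_{(2^\rho)^+}\to X$. Choose a representative, at some stage, for the image of each vertex. Colour each pair of distinct vertices by a stage at which both representatives exist and are adjacent.

The Erdős–Rado theorem [ER] says that a colouring of the pairs from $(2^\rho)^+$ with at most $\rho$ colours has a homogeneous set of size $\rho^+$. Such a set, of colour $i$, gives a map $K_{\rho^+}\to X_i$. ∎

### The category

Fix an infinite cardinal $\theta$. An object of $\mathcal K$ is a triple $O=(X,S,c)$. Here $X$ is a graph, $S$ is a pointed set, and $c$ is a partial function from $\Lambda\times\theta$ to $S$, subject to two conditions:

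- **(K1)** $c(\mu,\alpha)$ is defined if and only if $X$ is $\mu$-large and $c(\mu,\beta)=*$ for all $\beta<\alpha$.
- **(K2)** If $X$ has a loop, then $c$ is everywhere equal to $*$.

If $X$ is loopless, the domain of $c$ is a set. Otherwise $c$ carries no data. So each object is specified by a set.

A morphism is a pair $(f,g)$, consisting of a graph homomorphism and a pointed map, such that $g(c(\mu,\alpha))=c'(\mu,\alpha)$ whenever the left side is defined.

The domain of $c(\mu,-)$ is an ordinal, which we denote by $r_\mu(O)\le\theta$.

**Limits.** Given a small diagram $(O_i)$, take $X=\lim X_i$ and $S=\lim S_i$, and define $c$ recursively. If $X$ is $\mu$-large and $c(\mu,\beta)=*$ for all $\beta<\alpha$, then all the $c_i(\mu,\alpha)$ are defined and compatible. Let $c(\mu,\alpha)$ be this family. A loop in $X$ gives a loop in every $X_i$, so (K2) holds. The universal property follows by induction on $\alpha$.

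**Colimits.** Take $X=\mathrm{colim}\,X_i$. Start with the pointed set $\mathrm{colim}\,S_i$, and modify it as follows.

1. Identify the images of $c_i(\mu,\alpha)$ and $c_j(\mu,\alpha)$ whenever both are defined. This defines $c(\mu,\alpha)$ for $\alpha<\delta_\mu:=\sup_ir_\mu(O_i)$.
2. If $X$ has a loop, identify all these elements with $*$, and let $c$ be everywhere $*$.
3. If $X$ is loopless, consider each $\mu$ such that $X$ is $\mu$-large, $\delta_\mu<\theta$, and $c(\mu,\beta)=*$ for all $\beta<\delta_\mu$. For each such $\mu$, adjoin a new element and call it $c(\mu,\delta_\mu)$.

Only a set of elements is adjoined, and the result satisfies (K1) and (K2).

A cocone to an object $O'$ respects the identifications in steps 1 and 2. For each element adjoined in step 3, condition (K1) shows that $c'(\mu,\delta_\mu)$ is defined, and this is its only possible image. So we have constructed the colimit. In particular,
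$$r_\mu(\mathrm{colim}_i\,O_i)\le\big(\sup_ir_\mu(O_i)\big)+1\quad\text{if the colimit graph is loopless.}\tag{3}$$

**Long chains.** Let $\lambda>\theta$ be regular. We claim that the colimit of a $\lambda$-indexed chain is computed on underlying graphs and pointed sets.

Step 1 makes no identifications, because the diagram is filtered. Step 2 makes none, because a loop in $X$ already appears at some stage.

Suppose that step 3 applies to $\mu$. By Lemma 6.1, some $X_i$ is $\mu$-large. There are fewer than $\lambda$ equations $c(\mu,\beta)=*$ with $\beta<\delta_\mu$, so they all hold at a single stage $j\ge i$. Then $c_j(\mu,\delta_\mu)$ is defined, contradicting the definition of $\delta_\mu$.

This proves the claim. Passing to a cofinal subchain extends it to all chains of cofinality greater than $\theta$.

### The model structure

Let the weak equivalences of $\mathcal K$ be the isomorphisms, and let every map be both a cofibration and a fibration. Then $\mathcal K_\infty=\mathcal K$. This is a simplicial model category, with discrete mapping spaces and tensors $L\otimes O=\coprod_{\pi_0L}O$.

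Consider the three objects
$$(K_1,*,\emptyset),\qquad(K_2,*,\emptyset),\qquad(\emptyset,S^0,\emptyset).$$
They corepresent the vertices of $X$, the ordered edges of $X$, and the elements of $S$. By the claim on long chains, they are small relative to all maps.

They also detect isomorphisms. Indeed, if $f$ and $g$ are isomorphisms, then (K1) shows by induction that $c$ and $c'$ have the same domain.

Let $I$ consist of the maps $0\to G$ and $G\sqcup G\to G$ for these three objects $G$, where $0$ is the initial object. The domains of these maps are small. A map has the right lifting property with respect to $I$ exactly when it is an isomorphism. So $\mathcal K$ is cofibrantly generated by $I$ and $J=\emptyset$.

The small object argument builds every object in $\theta^+$ steps from the domains and codomains of $I$. Hence $\mathcal K$ is boundedly generated.

### The lower bound

Given a set $\mathcal G$ of objects, choose $\mu\in\Lambda$ larger than the cardinalities of all their graphs. Then $r_\mu$ vanishes on the members of $\mathcal G$ with loopless graph.

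If a colimit has a loopless graph, so does every object in its diagram. By (3) and induction, every $O\in\mathcal G_\alpha$ with loopless graph therefore satisfies
$$r_\mu(O)\le\alpha+1.$$
On the other hand, the object with graph $K_\mu$ and $S=*$ has $r_\mu=\theta$. It lies in no $\mathcal G_\alpha$ with $\alpha<\theta$.

Quillen equivalences induce equivalences of underlying ∞-categories. The ∞-category of a combinatorial model category is presentable [HA, 1.3.4.22], so it has the form $\mathcal G_1$. This proves the last assertion of C(1). ∎

## 7. The remaining examples

### Proof of C(2)

We work with vector spaces over $k=\mathbb F_2$. For an infinite cardinal $\xi$, let $\mu_0<\mu_1<\cdots$ be the first $\omega$ measurable cardinals above $\xi$. Choose a nonprincipal $\mu_n$-complete ultrafilter $U_n$ on $\mu_n$. Writing $V^{U_n}$ for the ultrapower, put
$$\Phi_\xi(V)=\prod_n(V^{U_n}/V)\Big/\bigoplus_n(V^{U_n}/V).$$
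The diagonal $V\to V^{U_n}$ is surjective exactly when $|V|<\mu_n$. So $\Phi_\xi(V)=0$ when $|V|\le\xi$, while $\Phi_\xi$ is not the zero functor.

Let $\lambda$ be an uncountable regular cardinal. The ultrapower by $U_n$ preserves colimits of $\lambda$-chains when $\lambda<\mu_n$, by completeness of $U_n$. It also preserves them when $\lambda>\mu_n$, by regularity of $\lambda$. Omitting one index $n$ does not change $\Phi_\xi$, and countable products commute with these colimits. Hence $\Phi_\xi$ preserves them.

Thus $\Phi=\bigoplus_\xi\Phi_\xi$ is a well-defined additive functor preserving colimits of all chains of uncountable cofinality. It is exact, since short exact sequences of vector spaces split.

The functor $\Phi$ is not accessible. If it preserved $\xi$-filtered colimits for some regular $\xi$, then so would its retract $\Phi_\xi$. This would force $\Phi_\xi=0$.

Let $\mathcal A$ be the category of triples $(V,W,\Phi V\to W)$. It is abelian, with limits and cokernels computed componentwise. It is also cocomplete: a colimit has components
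$$\mathrm{colim}\,V_i\qquad\text{and}\qquad\Phi(\mathrm{colim}\,V_i)\sqcup_{\mathrm{colim}\,\Phi V_i}\mathrm{colim}\,W_i.$$
The objects $(k,0,0)$ and $(0,k,0)$ corepresent the two components. They are therefore small projective generators.

For a bicomplete abelian category with a set of small projective generators, [CH, §5] gives a cofibrantly generated model structure on unbounded complexes. Its weak equivalences are the quasi-isomorphisms and its fibrations are the epimorphisms. Equip $\mathrm{Ch}(\mathcal A)$ with this stable model structure.

The functor $\mathrm{Ch}(k)\to\mathrm{Ch}(\mathcal A)$ given by $V\mapsto(V,\Phi V,\mathrm{id})$ is left Quillen. The projection to $W$ is right Quillen. Both preserve quasi-isomorphisms, and their composite is $\Phi$.

If $\mathrm{Ch}(\mathcal A)_\infty$ were presentable, both induced functors would be accessible [HTT, 5.5.2.9]. Filtered colimits of vector spaces are homotopy colimits in $\mathrm{Ch}(k)$, so $\Phi$ would be accessible. This is a contradiction. ∎

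### Proof of C(3)

We adapt the failure of cohomological Brown representability found by Modoi and Šťovíček [MS], which builds on [CN]. The additional point is to produce a strict enriched functor with small values.

Let $\mathcal V=\mathrm{Ch}(\mathbb Z)$ with the projective model structure. Let $\mathcal M$ be the same locally finitely presentable category with a different model structure: the weak equivalences are the chain homotopy equivalences, and the cofibrations are the degreewise split monomorphisms [CH, Theorem 2.2]. All objects of $\mathcal M$ are fibrant and cofibrant.

A pushout product of degreewise split monomorphisms is again one, and its cokernel is the tensor product of the cokernels. Trivial cofibrations in both structures have contractible cokernels. It follows that $\mathcal M$ is a $\mathcal V$-model category.

There are reduced abelian $p$-groups of every ordinal length [Fu]. So for each uncountable regular $\kappa$ we can choose a group $G$ with $p^\kappa G\ne p^{\kappa+1}G$. Let $E$ be the direct sum of all subgroups of $G$ of cardinality less than $\kappa$.

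For each summand $G'$, the descending chain $p^\alpha G'$ stabilizes before $\kappa$. Hence $p^\kappa E=p^{\kappa+1}E$, and the surjection $E\to G$ does not split. The complex
$$X_\kappa=\big(\ker(E\to G)\to E\to G\big),$$
placed in degrees $2,1,0$, is therefore not contractible.

However, the inclusion of any subcomplex $X'\subset X_\kappa$ with $|X'|<\kappa$ is null-homotopic. Let $s_0\colon X'_0\to E$ be the inclusion of the corresponding summand, and put $s_1(x)=x-s_0dx$. Then $s$ is a null-homotopy.

Let $N_\kappa(A)\subset\hom(A,X_\kappa)$ consist of the graded maps whose image has cardinality less than $\kappa$. This is a $\mathcal V$-subfunctor. Its values are acyclic: a cycle $f$ lands in some $X'$ as above, and is the boundary of $sf\in N_\kappa(A)$. Define
$$F(A)=\prod_\kappa\hom(A,X_\kappa)/N_\kappa(A).$$
The factors with $\kappa>|A|$ vanish, so $F$ is a well-defined $\mathcal V$-functor.

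On any set of complexes, $F$ is $\mathcal V$-naturally quasi-isomorphic to $\hom(-,\prod_{\kappa\le\rho}X_\kappa)$ for sufficiently large $\rho$. Each instance of (H1)–(H3) involves only a set of complexes. So $F$ is homotopy continuous, and
$$H(A)=\prod_\kappa\mathrm{Ho}\,\mathcal M(A,X_\kappa).$$

For any $y\in H(Y)$ and any $\kappa>|Y|$, the $\kappa$-component of $y$ is zero. The same holds for every pullback of $y$. But the identity of $X_\kappa$ gives an element of $H(X_\kappa)$ with nonzero $\kappa$-component. So $H$ is not representable, and $F$ is not homotopy representable. ∎

### Proof of C(4)

This example uses partial constants indexed by all ordinals, in the spirit of examples of Börger and Tholen.

Let $\mathcal L$ be the category of pointed sets $S$ with a partial function $c$ from the ordinals to $S$, where $c(\alpha)$ is defined exactly when $c(\beta)=*$ for all $\beta<\alpha$. Morphisms are pointed maps preserving the defined constants. Limits and colimits are constructed as in §6, with the graphs omitted. Give $\mathcal L$ the model structure whose weak equivalences are the isomorphisms.

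Let $O_\alpha$ be the two-element object with $c(\alpha)\ne*$. Then $O_0$ is initial. Let $G$ be $O_0$ with one extra point $p$, and let $T$ be the one-point object. Put
$$I=\{O_0\to G,\quad G\xrightarrow{p\mapsto *}O_0,\quad O_0\to T\}.$$

Attaching the second map along $p\mapsto c(\alpha)$ turns $O_\alpha$ into $O_{\alpha+1}$. At a limit ordinal $\alpha$, we have $\mathrm{colim}_{\beta<\alpha}O_\beta=O_\alpha$. Every object is obtained from some $O_\alpha$ or from $T$ by adding points, which the first map does. So every object is an $I$-cell complex.

Define $P(O)=\emptyset$ if $c$ is defined on all ordinals, and $P(O)=*$ otherwise. By the analogue of (3), a small colimit has everywhere defined $c$ exactly when some object of its diagram does. Hence $P\colon\mathcal L^{op}\to\mathcal S$ preserves small limits.

A representing object $Y$ would receive a map from every $O_\alpha$, so all its constants would be defined. Then $\mathrm{Map}(Y,Y)\simeq P(Y)=\emptyset$, which is impossible. ∎
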